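# Signed nestohedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nestohedron is a simple polytope whose faces record the nested connected subsets of a hypergraph. V. Pilaud defined analogous polytopes for trees with signed vertices. We remove the restriction to trees. To every connected hypergraph, with arbitrary signs on its vertices and at most one sign on each edge, we attach a simple deformed permutahedron with explicit integer vertex and facet descriptions. Its facets are the signed building blocks and its faces are the signed spines. Nested fans, permutree fans and the spine fans of signed trees all occur as its normal fan. We determine exactly when this fan can be realized by deleting facets from every permutahedron. We also prove that the face numbers of a signed graph associahedron are independent of the signs if and only if the graph is a block graph. For trees, this answers a question of V. Pilaud.

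## 1. Introduction

The *associahedron* is the simple polytope whose faces encode the dissections of a convex polygon. Its realization by S. Shnider and S. Sternberg [SS93] and J.-L. Loday [Lod04] is obtained by deleting inequalities from the permutahedron. C. Hohlweg and C. Lange [HL07] placed it in a family indexed by the signatures of a path. In another direction, M. Carr and S. Devadoss [CD06] replaced the path by a graph. A. Postnikov [Pos09], and E.-M. Feichtner and B. Sturmfels [FS05], replaced it by a building set and obtained the *nestohedra*. All these polytopes are *deformed permutahedra*: their normal fans coarsen the braid fan.

V. Pilaud [Pil13] combined the two directions for trees. He associated to a signed tree a simplicial fan indexed by directed trees called *spines*. His main theorem realizes this fan by keeping only the inequalities of the permutahedron indexed by *signed building blocks*. He announced an extension to signed nestohedra with S. Čukić and C. Lange, which to our knowledge has not appeared.

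Later work treats either paths or the unsigned case. V. Pilaud and V. Pons [PP18] allowed the vertices of a path to carry both signs or none. D. Albertin, V. Pilaud and J. Ritter [APR21] showed that the resulting permutree fans can be realized starting from any permutahedron. V. Pilaud [Pil17] realized the nested fans of building sets closed under intersection by deleting facets. We also recall unpublished work of G. Laplante-Anfossi and V. Pilaud on spines of block graphs, and we claim no priority for the construction in that case. The polytopes of mixed graphical models [MUWY18] and the sums of shard polytopes [PPR23] are related families of deformed permutahedra, but they are not simple in general.

This paper extends the theorem of [Pil13] to all signed graphs and hypergraphs. There are two difficulties. First, in the presence of cycles, the cones given by the local definition of spines can overlap. Second, a simplicial coarsening of the braid fan need not be polytopal [HMSSW08], and the right hand sides of the permutahedron already fail for unsigned cycles [Pil17].

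We handle the first difficulty by decomposing a set in two steps. We take its negative components, and then the positive components of the complement of each of them. This is a discrete version of the saturation that defines the tree of shapes of an image [BCM03]. It leads to a notion of spine and to a complete simplicial fan (Theorem 12).

Our main result, Theorem 14, realizes this fan by a polytope. The right hand sides have two terms. The dominant one is a supermodular function that creates some of the walls. The other is an exponential term, in the spirit of pulling triangulations and of [Dev09], that creates the remaining ones.

We then characterize the signed hypergraphs for which every permutahedron provides valid right hand sides (Theorem 18). This contains the realizations of [Pil13, PP18, APR21] and those of [Pil17] for building sets closed under intersection. Finally, we answer two questions of [Pil13]. Signed tree associahedra are Minkowski sums of matroid polytopes (Corollary 20), and their face numbers do not depend on the signs. The second property characterizes block graphs (Theorem 22).

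## 2. Signed building blocks

### 2.1. Signed hypergraphs

Fix a ground set $V$ with $\nu$ elements. We write $X^c=V\setminus X$, $Xu=X\cup\{u\}$ and $x(X)=\sum_{v\in X}x_v$.

**Definition 1.** A *signed hypergraph* $H$ is a connected hypergraph $(V,E)$ with two arbitrary sets $V^-,V^+\subseteq V$ of *negative* and *positive* vertices, and two disjoint sets $E^-,E^+\subseteq E$ of *negative* and *positive* edges. It is a *signed graph* if all its edges have two elements and no sign.

Let $\Gamma$ be the incidence graph of $H$, whose nodes are the vertices and the edges of $H$. For a sign $\varepsilon$ and $X\subseteq V$, let $\Gamma^\varepsilon(X)$ be obtained from $\Gamma$ by deleting the vertices of $V^\varepsilon\setminus X$ and the edges of $E^\varepsilon$ that contain one of them. This graph contains $X$, and
$$\Gamma^\varepsilon(X\cap Y)=\Gamma^\varepsilon(X)\cap\Gamma^\varepsilon(Y).\tag{1}$$

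**Definition 2.** The *$\varepsilon$-components* of $X$ are the non-empty intersections of $X$ with the connected components of $\Gamma^\varepsilon(X)$. A set is *$\varepsilon$-connected* if it has exactly one $\varepsilon$-component. A *signed building block*, or *block*, is a negative connected set whose complement is positive connected.

**Example 3** (Signed tree). Let $H$ be a tree with $V=V^-\sqcup V^+$. A non-empty set is $\varepsilon$-connected when it contains all vertices of sign $\varepsilon$ lying between two of its elements. Our blocks are thus the relevant signed building blocks of [Pil13]. For a path with arbitrary $V^-$ and $V^+$, they index the facets of the permutreehedra [PP18, APR21].

**Example 4** (Building set). Given a connected building set on $V$, take as edges its members of size at least two that are not unions of two intersecting smaller members. Given a signature $V=V^-\sqcup V^+$, give the sign $\varepsilon$ to the edges contained in $V^\varepsilon$, and no sign to the others. This attaches a signed hypergraph to every signed building set.

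If $V^+=\varnothing$, the negative connected sets are the members of the building set, and all non-empty sets are positive connected. For a graphical building set we get the connected sets of the signed graph, since the sign of a two-element edge has no effect.

**Remark 5.** An edge cannot be allowed both signs. Take the single edge $V=\{a,b,c\}$, with $a,b$ negative and $c$ positive. If the edge had both signs, the blocks would be $\{a\}$, $\{b\}$ and $\{a,b\}$, whose inequalities do not bound a polygon. So the literal extension of [Pil13] to building sets, in which a member disappears whenever one of its vertices is deleted, is false.

For an $\varepsilon$-connected set $K$, let $\widehat K$ be the connected component of $\Gamma^\varepsilon(K)$ containing $K$. The sign will be clear from the context.

**Lemma 6.**

1. An $\varepsilon$-component $K$ of $X$ is $\varepsilon$-connected, and $\widehat K$ is a connected component of $\Gamma^\varepsilon(X)$. Hence the $\varepsilon$-components of $X$ are its maximal $\varepsilon$-connected subsets.
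2. If $K$ is $\varepsilon$-connected, every node of $\Gamma$ outside $\widehat K$ belongs to $\Gamma^{-\varepsilon}(K^c)$.

*Proof.* Let $R$ be the component of $\Gamma^\varepsilon(X)$ containing $K$. The vertices of sign $\varepsilon$ in $R$ belong to $X$, hence to $K$. The same holds for the vertices of sign $\varepsilon$ of an edge of $E^\varepsilon$ in $R$. Thus $R\subseteq\Gamma^\varepsilon(K)\subseteq\Gamma^\varepsilon(X)$, which proves Point 1.

A node missing from $\Gamma^{-\varepsilon}(K^c)$ is a vertex of $K$, or an edge of $E^{-\varepsilon}$ meeting $K$. Such an edge is not in $E^\varepsilon$, so it belongs to $\widehat K$. ∎

### 2.2. Decomposing a set into blocks

**Lemma 7.**

1. If $K$ is negative connected and $L$ is a positive component of $K^c$, then $L^c$ is a block.
2. Let $K\ne K'$ be negative components of a set $X$. Then $K'$ lies in a single positive component of $K^c$. The other positive components of $K^c$ lie in the positive component of $K'^c$ containing $K$.

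*Proof.* For any positive component $L$ of $K^c$, the set $\widehat K\cup\widehat L$ is connected. Indeed, by Lemma 6(2), a path from $L$ to $K$ stays in $\widehat L$ until it first meets $\widehat K$.

For Point 1, the graph $\Gamma^-(L^c)$ contains $\widehat K$. By Lemma 6(2) applied to $L$, it also contains $\widehat{L'}$ for every other positive component $L'$ of $K^c$. The union of these sets is connected and contains $L^c$.

For Point 2, the connected set $\widehat{K'}$ avoids $\widehat K$. It therefore lies in $\widehat{L_0}$ for a positive component $L_0$ of $K^c$. For $L\neq L_0$, the connected set $\widehat K\cup\widehat L$ avoids $\widehat{K'}$, so it lies in $\Gamma^+(K'^c)$. ∎

We can now attach to any $X\subseteq V$ the set of blocks
$$D(X)=\{L^c \mid K \text{ negative component of } X,\ L\text{ positive component of } K^c\}.$$
By Lemma 7(2), a positive component of both $K^c$ and $K'^c$ would contain $K$, which is absurd. So $D(X)$ is the *disjoint* union of the sets $D(K)$. If $X$ has $c(X)$ negative components, summing the identities $\mathbf 1_K=\mathbf 1_V-\sum_L\mathbf 1_L$ gives
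$$\mathbf 1_X=\sum_{B\in D(X)}\mathbf 1_B+\big(c(X)-|D(X)|\big)\mathbf 1_V.\tag{2}$$
Note that $D(\varnothing)=D(V)=\varnothing$, and that $D(B)=\{B\}$ for a block $B$.

Let $u\notin X$. We say that the blocks of $D(X)\setminus D(Xu)$ *die* at $u$, and that those of $D(Xu)\setminus D(X)$ are *born* at $u$. Let $K_u$ be the negative component of $Xu$ containing $u$. It is the union of $\{u\}$ and of some negative components $K_1,\dots,K_m$ of $X$. Let $L_j$ be the positive component of $K_j^c$ containing $u$, and put $I_j=L_j^c$.

**Lemma 8.**

1. If $K\neq K_j$ is a negative component of $X$, then $u$ and $K_j$ lie in the same positive component of $K^c$.
2. The positive components of $K_j^c$ other than $L_j$ are positive components of $K_u^c$.
3. Let $O_1,\dots,O_n$ be the positive components of $K_u^c$ that do not arise in this way. The blocks dying at $u$ are the $I_j$, those born at $u$ are the $O_k^c$, and
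$$V=\{u\}\sqcup I_1\sqcup\dots\sqcup I_m\sqcup O_1\sqcup\dots\sqcup O_n .$$

*Proof.* Let $A$ consist of $u$ and of the nodes of $\Gamma^-(Xu)$ outside $\Gamma^-(X)$. Its nodes other than $u$ are negative edges containing $u$. Thus $A$ is connected and lies in $\Gamma^+(X^c)$. Since $K_j\subseteq K_u$, the set $\widehat{K_j}$ meets $A$ or is adjacent to it. Moreover $\widehat{K_j}$ avoids $\widehat K$. So $\widehat{K_j}\cup A$ is a connected subset of $\Gamma^+(K^c)$, which proves Point 1.

In particular, $L_j$ contains $K_u\setminus K_j$. The other positive components of $K_j^c$ therefore avoid $K_u$, and are maximal positive connected subsets of $K_u^c$. This proves Point 2.

The set $I_j$ is the union of $K_j$ and of these components, which gives the partition. Finally, $I_j\notin D(K_u)$ as $u\notin I_j$, and the negative components outside $K_u$ are the same in $X$ and $Xu$. Since the unions defining $D(X)$ and $D(Xu)$ are disjoint, Point 3 follows. ∎

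## 3. Signed spines

Consider a directed tree $S$ whose nodes are labeled by the parts of a partition of $V$. The *source set* $\mathrm{sc}(r)$ of an arc $r$ is the union of the labels on the side of its tail. A *lower set* is a union of labels that no arc enters. Source sets are lower sets. The *cone* of $S$ is
$$C(S)=\mathbb R\mathbf 1_V+\operatorname{cone}\{-\mathbf 1_{\mathrm{sc}(r)}\mid r\text{ arc of }S\}.$$
It consists of the vectors that are constant on labels and weakly increasing along arcs. The cone determines $S$, so $S$ is determined by its source sets.

**Definition 9.** The tree $S$ is a *signed spine* on $H$ if, for every lower set $X$,

1. the connected components of $S[X]$ are the negative components of $X$, and
2. when $S[X]$ is connected, the connected components of $S[X^c]$ are the positive components of $X^c$.

A spine is *maximal* if its labels are singletons.

Applying Condition 2 to each component of $S[X]$, we get
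$$D(X)=\{\mathrm{sc}(r)\mid r\text{ leaves }X\}\quad\text{for every lower set $X$ of a spine.}\tag{3}$$

**Example 10** (Square). Consider the cycle $abcd$, with $a,c$ negative and $b,d$ positive. Both $b\to\{a,c\}\leftarrow d$ and $a\leftarrow\{b,d\}\to c$ satisfy the local condition of [Pil13]. The relative interiors of their cones share the vector $\mathbf 1_{\{a,c\}}$, so they cannot belong to the same fan. Definition 9 retains only the first one. It thus breaks the symmetry between the two signs.

**Proposition 11.** Every linear order $\sigma$ on $V$ is a linear extension of a unique maximal spine $\kappa(\sigma)$.

*Proof.* Let $X_0\subset\dots\subset X_\nu$ be the prefixes of $\sigma$, and let $\mathcal N(\sigma)=\bigcup_iD(X_i)$. If $\sigma$ extends a maximal spine, each arc leaves some $X_i$. By (3), the set of its source sets is $\mathcal N(\sigma)$. This proves uniqueness.

For existence, follow the sequence $D(X_0),\dots,D(X_\nu)$. Whenever a block $B$ is born at $u$ and next dies at $v$, draw an arc $u\to v$ labeled by $B$. Call this directed graph $T(\sigma)$.

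We first show that it is a tree. The *far side* of the arc above is $B^c$ when seen from $u$, and $B$ when seen from $v$. By Lemma 8, $u\in B$ and $v\notin B$, and the far sides of the arcs at any vertex $w$ partition $V\setminus\{w\}$. So the far side of an arc, seen from one end, is the disjoint union of its other end $w'$ and of the far sides of the other arcs at $w'$. By induction on its size, it is the set of vertices reached by the non-backtracking walks that start with this arc. Hence $T(\sigma)$ is a tree, and each label is the source set of its arc. In particular $|\mathcal N(\sigma)|=\nu-1$.

Next, each negative component $K$ of $X_i$ induces a subtree, and the arcs leaving $K$ are those labeled by $D(K)$ that leave $X_i$. This follows by induction on $i$, since in Lemma 8 the arc labeled by $I_j$ goes from $K_j$ to $u$. The conditions of Definition 9 therefore hold for all prefixes of $\sigma$.

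Every lower set of $T(\sigma)$ is a prefix of a linear extension, and linear extensions are connected by adjacent transpositions. It remains to show that $T(\sigma')=T(\sigma)$ when $\sigma'$ is obtained by swapping consecutive vertices $u,v$ not joined by an arc. Let $X$ be the prefix before $u$. As no block is born at $u$ and dies at $v$, we have $D(Xu)\subseteq D(X)\cup D(Xuv)$. Hence $\mathcal N(\sigma)\subseteq \mathcal N(\sigma')$, and equality holds by cardinality. ∎

## 4. Spine fan

**Theorem 12.** The cones of the signed spines on $H$ form a complete fan $\mathcal F(H)$, the *spine fan*, which coarsens the braid fan. Modulo $\mathbb R\mathbf 1_V$, it is simplicial and unimodular, and its rays are spanned by the vectors $-\mathbf 1_B$ for the blocks $B$.

*Proof.* Contracting an arc of a spine gives a spine, so the family of cones is closed under taking faces. By Proposition 11, each braid chamber lies in one of them.

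Let $y$ be in the relative interior of $C(S)$. The sublevel sets of $y$ are lower sets of $S$, and every arc leaves one of them. By (3), $y$ determines $S$. The relative interiors are thus pairwise disjoint, and we have a complete fan.

The coefficient of $-\mathbf 1_{\mathrm{sc}(u\to v)}$ in $y$ is $y_v-y_u$, which gives unimodularity. Finally, $B\to B^c$ is a spine exactly when $B$ is a block. ∎

We keep the following notation until the end of Section 5. Let $u,v\notin X$ be distinct. Let $\sigma$ be a linear order listing first $X$, then $u$, then $v$, and let $\sigma'$ be obtained by swapping $u$ and $v$. Put $S=\kappa(\sigma)$ and $S'=\kappa(\sigma')$. Let $K_u$, $K_v$ and $K_{uv}$ be the negative components of $Xu$, $Xv$ and $Xuv$ containing $u$, $v$ and $u$ respectively.

We call $(X,u,v)$ a *wall* if $u\to v$ is an arc of $S$. This is equivalent to $S\ne S'$, so it is symmetric in $u$ and $v$. For a wall, we denote by $B$ the source set of $u\to v$ in $S$, and by $B'$ that of $v\to u$ in $S'$. All other source sets of $S$ and $S'$ coincide, as they come from common prefixes of $\sigma$ and $\sigma'$.

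**Lemma 13.** The triple $(X,u,v)$ is a wall if and only if $v\in K_{uv}$ and, for each negative component $K\subseteq K_u$ of $X$, the vertices $u$ and $v$ lie in the same positive component of $K^c$.

*Proof.* We look for a block born at $u$ and dying at $v$. It must belong to $D(K_u)$. By Lemma 8, a block of $D(K_u)$ dies at $v$ if and only if $v\in K_{uv}$. This block is then $L^c$, where $L$ is the positive component of $K_u^c$ containing $v$. By Lemma 8 again, it is born at $u$ if and only if $v\in L_j$ for all $j$. ∎

For a wall and a negative component $K\subseteq K_{uv}$ of $X$, let $I(K)$ be the complement of the positive component of $K^c$ containing $u$. By Lemmas 8 and 13, the source sets of the arcs entering

- $u$ in $S$ are the $I(K)$ with $K\subseteq K_u$;
- $v$ in $S'$ are the $I(K)$ with $K\subseteq K_v$;
- $u$ in $S'$ are $B'$ and the $I(K)$ with $K\subseteq K_{uv}\setminus K_v$.

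## 5. Signed nestohedron

### 5.1. Vertex and facet descriptions

Given real numbers $z(V)$ and $z(B)$ for all blocks $B$, let
$$P(H,z)=\{x\in\mathbb R^V\mid x(V)=z(V)\text{ and } x(B)\ge z(B)\text{ for all blocks }B\}.$$
For a maximal spine $S$, let $\mathbf a(S)$ be the unique point with $x(V)=z(V)$ and $x(\mathrm{sc}(r))=z(\mathrm{sc}(r))$ for all arcs $r$. Its coordinates are
$$\mathbf a(S)_v=z(V)-\sum_{r\text{ entering }v}z(\mathrm{sc}(r))-\sum_{r\text{ leaving }v}\big(z(V)-z(\mathrm{sc}(r))\big).\tag{4}$$

We now choose $z$. A *core* is a connected component of $\Gamma^-(\varnothing)$. A set $X$ *reaches* a core if the component of $\Gamma^-(X)$ containing this core meets $X$. Let $\rho(X)$ be the number of cores reached by $X$. Let $\eta(X)$ be the number of negative edges $e$ with $\varnothing\ne e\cap V^-\subseteq X$. Define
$$z_H(X)=2^{\nu-|X|}-1+\nu2^\nu\big(\nu\,\eta(X)-\rho(X)\big).$$

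**Theorem 14.** For every signed hypergraph $H$, the spine fan $\mathcal F(H)$ is the normal fan of the *signed nestohedron* $\mathsf{Nest}(H)$, which is both

1. the convex hull of the integer points $\mathbf a(S)$ given by (4) with $z=z_H$, over all maximal spines $S$, and
2. the polytope $P(H,z_H)$.

In particular, $\mathsf{Nest}(H)$ is a simple deformed permutahedron of dimension $\nu-1$. Its facets correspond to the signed building blocks, and its faces to the signed spines.

For a signed graph, $\eta=0$ and $\rho(X)$ counts the cores that $X$ meets or is adjacent to. We then call $\mathsf{Nest}(H)$ a *signed graph associahedron*. For a building set with only negative signs (Example 4), $D(X)$ is the set of maximal members contained in $X$ whenever $X\neq V$. So $\mathcal F(H)$ is the nested fan.

### 5.2. Proof of Theorem 14

For a set function $f$, write
$$\Delta f(X,u,v)=f(Xuv)+f(X)-f(Xu)-f(Xv).$$
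The function is *supermodular* if $\Delta f\ge0$ everywhere, and *strictly supermodular* if $\Delta f>0$ everywhere. When $f(\varnothing)=0$, the *greedy point* of $\sigma$ is the point with $x(X)=f(X)$ for all prefixes $X$ of $\sigma$.

We use the following theorem of J. Edmonds [Edm70]. If $f$ is supermodular, the polytope $\{x\mid x(V)=f(V),\ x(X)\ge f(X)\text{ for all }X\}$ is the convex hull of the greedy points. Moreover, the greedy point of $\sigma$ maximizes $\langle y,\cdot\rangle$ on it whenever $y$ weakly increases along $\sigma$.

Following (2), extend $z$ to all subsets by
$$\bar z(X)=\sum_{B\in D(X)}z(B)+\big(c(X)-|D(X)|\big)z(V).$$
The inequalities $x(X)\ge\bar z(X)$ hold on $P(H,z)$ and include its defining ones. By (2) and (3), the greedy point of $\bar z$ for $\sigma$ is $\mathbf a(\kappa(\sigma))$. Hence
$$\mathbf a(S')-\mathbf a(S)=\Delta\bar z(X,u,v)\,(e_u-e_v).\tag{5}$$
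In particular, $\Delta\bar z$ vanishes outside the walls.

**Proposition 15.** The spine fan is the normal fan of $P(H,z)$ if and only if $\Delta\bar z>0$ on all walls. The vertices of $P(H,z)$ are then the points $\mathbf a(S)$.

*Proof.* If $\Delta\bar z>0$ on all walls, then $\bar z$ is supermodular. So $P(H,z)$ is the convex hull of the points $\mathbf a(S)$, and its normal cone at $\mathbf a(S)$ contains $C(S)$. For each arc $u\to v$ of $S$, the vertices $u$ and $v$ are consecutive in some linear extension. By (5), the normal cone lies in $\{y_u\le y_v\}$. It therefore equals $C(S)$.

Conversely, suppose that the normal fan is $\mathcal F(H)$. Then the inequality of each block defines a facet, so the vertex with normal cone $C(S)$ is $\mathbf a(S)$. Pairing (5) with an interior vector of $C(S)$ gives $\Delta\bar z>0$ on walls. ∎

We treat separately the two terms of $z_H$, starting with $g=\nu\eta-\rho$.

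**Lemma 16.**

1. We have $\Delta g\ge0$, with $\Delta g=0$ outside the walls.
2. If $\Delta g=0$ at a wall, then $K_{uv}=K_u\cup K_v$ and $K_u\cap K_v\neq\varnothing$.
3. We have $\bar g=g$.

*Proof.* A set $X$ reaches a core $R$ if and only if

- (a) a vertex of $X$ belongs to $R$ or is adjacent to $R$, or
- (b) $R$ contains a vertex of a negative edge $e$ with $\varnothing\ne e\cap V^-\subseteq X$.

These conditions are clearly sufficient. They are necessary because a path leaving $R$ in $\Gamma^-(X)$ first meets a node outside $\Gamma^-(\varnothing)$.

Fix $(X,u,v)$. Let $k$ count the negative edges with $\{u,v\}\subseteq e\cap V^-\subseteq Xuv$. Let $\ell$ count the cores reached by both $Xu$ and $Xv$ but not by $X$. Let $\ell'$ count those reached by $Xuv$ but by neither $Xu$ nor $Xv$. Then
$$\Delta g=\nu k+\ell-\ell'.$$
A core counted by $\ell'$ satisfies (b) for an edge counted by $k$, so it contains a vertex other than $u$ and $v$. Hence $\ell'<\nu$, and $\ell'=0$ if $k=0$. Thus $\Delta g\ge0$, with equality exactly when $k=\ell=0$.

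If $k>0$, a negative edge joins $u$ and $v$ in both $\Gamma^-(Xuv)$ and $\Gamma^+(X^c)$. If $\ell>0$, let $R$ be a core counted by $\ell$. Each of $u,v$ belongs to $R$, is adjacent to $R$, or is joined to $R$ by a negative edge of $\Gamma^-(Xuv)$. Since (a) fails for $X$, the core $R$ lies in $\Gamma^+(X^c)$. So $u$ and $v$ are again connected in both graphs. In both cases Lemma 13 shows that we have a wall. This proves Point 1.

Now consider a wall with $k=\ell=0$. As $k=0$, every node and every incidence of $\Gamma^-(Xuv)$ belongs to $\Gamma^-(Xu)$ or to $\Gamma^-(Xv)$. Its nodes outside $\Gamma^-(Xu)$ lie in $\widehat{K_v}$, and those outside $\Gamma^-(Xv)$ lie in $\widehat{K_u}$. Thus $\widehat{K_u}\cup\widehat{K_v}$ is closed under adjacency in $\Gamma^-(Xuv)$. It therefore equals $\widehat{K_{uv}}$, which gives $K_{uv}=K_u\cup K_v$.

Since $\widehat{K_{uv}}$ is connected and each of its incidences lies in one of the two subgraphs, $\widehat{K_u}$ and $\widehat{K_v}$ share a node. By (1), they share a component $R$ of $\Gamma^-(X)$. If $R$ avoided $X$, it would lie in $\Gamma^-(\varnothing)$ and be a core counted by $\ell$. So $R$ meets $X$, which proves Point 2.

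By Point 1, the greedy point of $g$ is the same for all linear extensions of a maximal spine $S$. It thus satisfies $x(X)=g(X)$ for all lower sets of $S$, including $V$ and the source sets. So it is the point $\mathbf a(S)$ for $z=g$, and Point 3 follows. ∎

Let $w(X)=2^{\nu-|X|}-1$ be the other term.

**Lemma 17.** We have $|\Delta\bar w|<\nu2^\nu$. At a wall with $K_{uv}=K_u\cup K_v$ and $K_u\cap K_v\ne\varnothing$, we have $\Delta\bar w\ge1$.

*Proof.* We compute $\Delta\bar w=\mathbf a(S')_u-\mathbf a(S)_u$ from (4), where $w(V)=0$. Each of the two coordinates is a sum of fewer than $\nu$ terms of absolute value less than $2^{\nu-1}$. This gives the bound.

For the second statement, choose a negative component $K$ of $X$ in $K_u\cap K_v$. Put $I=I(K)$ and $s=\nu-|I|$. Let $O_1^c,\dots,O_n^c$ be the source sets of the arcs leaving $u$ in $S$. Since $K_{uv}\setminus K_v\subseteq K_u$, the source sets entering $u$ in $S'$, except $B'$, also enter $u$ in $S$. They differ from $I$, which enters $u$ in $S$ as well. Cancelling them and discarding non-negative terms, we obtain
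$$\Delta\bar w\ge w(I)-w(B')-\sum_i w(O_i^c).$$

The $O_i$ are disjoint subsets of $(Iu)^c$, so $\sum_i(2^{|O_i|}-1)\le2^{s-1}-1$. The source set $I$ enters $v$ in $S'$, so $B'\supseteq Iv$ and $w(B')\le2^{s-1}-1$. Therefore
$$\Delta\bar w\ge(2^s-1)-2(2^{s-1}-1)=1.\qquad∎$$

*Proof of Theorem 14.* By linearity and Lemma 16(3), we have $\Delta\bar z_H=\Delta\bar w+\nu2^\nu\Delta g$. At a wall, either $\Delta g\ge1$, or $\Delta g=0$ and Lemma 16(2) applies. In both cases Lemma 17 gives $\Delta\bar z_H>0$. We conclude by Proposition 15. ∎

### 5.3. Further geometric properties

The polytopes whose normal fan is the braid fan are given by the strictly supermodular functions $z$ with $z(\varnothing)=0$. The classical permutahedron corresponds to $z(X)=\binom{|X|+1}2$. For such a function, $P(H,z)$ is obtained by deleting facets from the corresponding permutahedron.

**Theorem 18.** The following are equivalent for a signed hypergraph $H$.

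1. The spine fan is the normal fan of $P(H,z)$ for every strictly supermodular $z$ with $z(\varnothing)=0$.
2. For both signs $\varepsilon$, a non-empty intersection of $\varepsilon$-connected sets is $\varepsilon$-connected.

*Proof.* **2 implies 1.** Consider a wall. Contracting the arc between $u$ and $v$ in $S$ or in $S'$ gives the same tree. Deleting its node $\{u,v\}$ leaves *incoming* and *outgoing branches*. The set $B\cap B'$ is the union of the branches attached to $u$ in $S$ and to $v$ in $S'$. The set $(B\cup B')^c$ is the union of those attached to $v$ in $S$ and to $u$ in $S'$.

An incoming branch in $B\cap B'$ is a set $I(K)$ with $K\subseteq K_u\cap K_v$. By assumption, $K_u\cap K_v$ is empty or a negative connected subset of $X$. So there is at most one such branch.

An outgoing branch $O$ in $(B\cup B')^c$ is a positive component of $K_{uv}^c$. For each negative component $K\subseteq K_{uv}$ of $Xu$, Lemma 8(3) places $O$ in the positive component of $K^c$ containing $v$. The same holds with $u$ and $v$ exchanged. These sets $K$ cover $K_{uv}$. So the intersection of these positive components avoids $K_{uv}$, contains all such branches, and is positive connected if non-empty. Again there is at most one such branch.

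The function $\phi(Y)=\mathbf a(S)(Y)-z(Y)$ is strictly submodular. It vanishes on $\varnothing$, on $V$ and on the source sets of $S$. By (5),
$$\Delta\bar z=\phi(B')=\phi(B)+\phi(B')>\phi(B\cap B')+\phi(B\cup B').$$
For an outgoing branch $O\subseteq Y$, submodularity gives $\phi(Y)=\phi(Y)+\phi(O^c)\ge\phi(Y\setminus O)$. Removing the outgoing branches from $B\cap B'$ leaves $\varnothing$ or one incoming branch, so $\phi(B\cap B')\ge0$. Symmetrically, adding an incoming branch disjoint from $Y$ does not increase $\phi(Y)$, so $\phi(B\cup B')\ge0$. Proposition 15 now applies.

**1 implies 2.** Fix $p\ne q$ in $V$. Let $z_{pq}(X)=1$ if $p,q\in X$, and $z_{pq}(X)=0$ otherwise. This is a limit of strictly supermodular functions, so $f=\bar z_{pq}$ is supermodular by Proposition 15. By definition,
$$f(X)=\sum_{K}\Big(1-\#\{\text{positive components of }K^c\text{ meeting }\{p,q\}\}\Big),$$
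where $K$ ranges over the negative components of $X$.

If $p,q\in X$, Lemma 7(2) shows that $f(X)\le1$, with equality exactly when $p$ and $q$ lie in the same negative component. By supermodularity, the equality cases are closed under intersection. As $p,q$ are arbitrary, this proves Point 2 for the negative sign.

Say that a set $Z$ avoiding $p,q$ *separates* if $p$ and $q$ lie in distinct positive components of $Z^c$. If $p,q\notin X$, then $-f(X)$ counts the separating negative components of $X$. By supermodularity, the sets avoiding $p,q$ on which $f$ vanishes are closed under union. Let $Y,Y'$ be positive connected sets containing $p$ and $q$, and put $X=(Y\cap Y')^c$. Since $f(Y^c)=f(Y'^c)=0$, no negative component of $X$ separates.

Suppose that $X$ itself separates, and let $Z\subseteq X$ be a minimal separating set. We show that $Z$ is negative connected, following the classical link between unicoherence and the Phragmén–Brouwer property. Let $L_p$ and $L_q$ be the positive components of $Z^c$ containing $p$ and $q$. By minimality, adding any vertex $t\in Z$ to $Z^c$ merges them. Let $L$ be any positive component of $Z^c$, and pick one of $L_p,L_q$ distinct from $L$. By Lemma 8(1) with the signs exchanged, it lies in the same negative component of $L^c$ as $t$. So $Z$ lies in a single negative component of $L^c$.

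The intersection of these components over all $L$ is $Z$, which is thus negative connected by the first part. The negative component of $X$ containing $Z$ then separates, a contradiction. Hence $X$ does not separate, and $Y\cap Y'$ is positive connected. ∎

**Example 19** (Signed tree, continued). By (1) and the uniqueness of paths, Condition 2 holds whenever $\Gamma$ is a tree. For a signed tree and $z(X)=\binom{|X|+1}2$, the polytope $P(H,z)$ has the inequalities of the signed tree associahedron of [Pil13]. The two notions of spines thus agree on trees. In the same way, paths give the permutreehedra.

The following statement answers the last question of [Pil13]. For paths, see [PS12, PPR23].

**Corollary 20.** Every signed tree associahedron is a translate of a Minkowski sum of matroid polytopes.

*Proof.* We have $\binom{|X|+1}2=|X|+\sum_{\{p,q\}}z_{pq}(X)$, and each $\bar z_{pq}$ is supermodular by the previous proof. So the polytope is a translate of $\sum_{\{p,q\}}P(H,z_{pq})$. By (4), the coordinates of the vertices of $P(H,z_{pq})$ are
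$$\mathbf a(S)_v=1-\#\{\text{incoming branches at $v$ containing }p\text{ and }q\}-\#\{\text{outgoing branches at $v$ meeting }\{p,q\}\}.$$

In a maximal spine on a signed tree, a negative vertex has at most one outgoing arc, and a positive vertex at most one incoming arc. So this coordinate is in $\{0,1\}$ if $v$ is negative or $v\in\{p,q\}$, and in $\{-1,0\}$ otherwise. Thus $P(H,z_{pq})$ is a translate of a $0/1$-polytope with all edges parallel to vectors $e_u-e_v$. Such a polytope is a matroid polytope [GGMS87]. ∎

## 6. Face numbers

V. Pilaud [Pil13] showed that two signatures on a tree can give non-isomorphic polytopes, and asked whether their face numbers always agree. We compare them through a piecewise linear bijection on lattice points, reminiscent of the mutations of [ACGK12]. We write $s_+=\max(s,0)$.

**Proposition 21.** Let $G$ be a signed graph. Let $v$ be a vertex whose neighbors in each connected component of $G-v$ form a clique. Then $\mathsf{Nest}(G)$ has the same $f$-vector whether $v$ is only negative or only positive, all other signs being fixed.

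*Proof.* For $y\in\mathbb Z^V$ and $t\in\mathbb Z$, let $X_t$ be the set of vertices where $y\le t$. Put $N(y)=\sum_t|D(X_t)|$. Modulo $\mathbb R\mathbf 1_V$, we have $y=-\sum_t\mathbf 1_{X_t}$. By (2) and (3), $N(y)$ is the sum of the coefficients of $y$ on the rays of its cone. Unimodularity gives
$$\sum_{y\in\mathbb Z^V,\ y_v=0}\xi^{N(y)}=\sum_{S\text{ spine}}\Big(\frac{\xi}{1-\xi}\Big)^{\#\text{arcs of }S}.$$
This series determines the $f$-vector, so it suffices to show that it does not depend on the sign of $v$.

Let $G_1,\dots,G_d$ be the components of $G-v$, with vertex sets $V_i$, and let $D_i$ and $N_i$ be their analogues of $D$ and $N$. Let $P_i$ (resp. $Q_i$) be the set of vertices of $G_i$ joined to $v$ by a path with no negative (resp. no positive) interior vertex. Put
$$\alpha(X)=\#\{i\mid X\cap P_i\ne\varnothing\},\qquad\beta(X)=\#\{i\mid Q_i\not\subseteq X\}.$$
We claim that
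$$|D(X)|-\sum_i|D_i(X\cap V_i)|=\begin{cases}d-\beta(X)&v\notin X,\ v\text{ negative},\\ d-\beta(X)-(\alpha(X)-1)_+&v\notin X,\ v\text{ positive},\\ d-\alpha(X)-(\beta(X)-1)_+&v\in X,\ v\text{ negative},\\ d-\alpha(X)&v\in X,\ v\text{ positive}.\end{cases}\tag{6}$$

By the clique condition, a path through $v$ between two vertices of $G_i$ can be shortcut. So the $\varepsilon$-components of a set $Y$ are obtained from those of the sets $Y\cap V_i$ as follows. If $v\notin Y$ and $v$ has sign $\varepsilon$, nothing changes. Otherwise we merge one component from each $G_i$ in which $Y$ meets $P_i$ (for $\varepsilon=-$) or $Q_i$ (for $\varepsilon=+$), together with $v$ if $v\in Y$.

Let $K$ be a negative component of $X$ meeting $j(K)$ of the sets $V_i$. Apply this description to the positive components of $K^c$, noting that each $V_i$ missed by $K$ is positive connected in $G_i$. We find that $K$ contributes $d-j(K)+\theta(K)$ to the left side of (6), where

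- $\theta(K)=1-\beta(K)$ if $v\notin K$;
- $\theta(K)=-(\beta(K)-1)_+$ if $v\in K$ is negative;
- $\theta(K)=0$ if $v\in K$ is positive.

For $v\notin K$, this contribution equals $1-j(K)+\#\{i\mid Q_i\subseteq K\}$.

Each $Q_i$ induces a connected subgraph containing a neighbor of $v$. So if $Q_i\subseteq X$, it lies in a single negative component of $X$, which contains $v$ when $v\in X$. When $v\notin X$, the terms $\#\{i\mid Q_i\subseteq K\}$ thus add up to $d-\beta(X)$. The terms $1-j(K)$ add up to $0$ if $v$ is negative, and to $-(\alpha(X)-1)_+$ if $v$ is positive. When $v\in X$, only the component $K$ containing $v$ contributes, with $j(K)=\alpha(X)$ and $\beta(K)=\beta(X)$. This proves (6).

Now let $y_v=0$, and put $m_i=\min_{P_i}y$ and $M_i=\max_{Q_i}y$. Then $v\in X_t$ exactly when $t\ge0$. Moreover, $\alpha(X_t)$ counts the $m_i\le t$, and $\beta(X_t)$ counts the $M_i>t$. Summing (6) over $t$ gives
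$$N(y)=\sum_i\Big(N_i(y|_{V_i})+(m_i)_++(-M_i)_+\Big)-\begin{cases}\tau(M_1,\dots,M_d)&v\text{ negative},\\ \tau(-m_1,\dots,-m_d)&v\text{ positive},\end{cases}$$
where $\tau(s_1,\dots,s_d)=\sum_i(s_i)_+-\max_i(s_i)_+$.

For each $i$, subtract $m_i+M_i$ from all coordinates of $y$ in $V_i$. This preserves $N_i$ and replaces $(m_i,M_i)$ by $(-M_i,-m_i)$. It is therefore an involution on the lattice points with $y_v=0$, and it exchanges the two expressions for $N$. ∎

A *block graph* is a connected graph whose $2$-connected components are cliques. Equivalently, all its vertices satisfy the hypothesis of Proposition 21. Trees are block graphs.

**Theorem 22.** The following are equivalent for a connected graph $G$, where signatures range over all partitions $V=V^-\sqcup V^+$.

1. $G$ is a block graph.
2. The $f$-vector of $\mathsf{Nest}(G)$ is the same for all signatures.
3. For every signature, the spine fan is realized by deleting from the classical permutahedron the inequalities not indexed by signed building blocks.

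In particular, every signed tree associahedron has the $f$- and $h$-vectors of the associahedron of the underlying unsigned tree.

*Proof.* Point 1 implies Point 2 by Proposition 21, applied to one vertex at a time.

Conversely, suppose that a vertex $v$ has two non-adjacent neighbors in the same component of $G-v$. Let $G'$ be obtained by completing the neighbors of $v$ in each component to a clique. When $v$ is the only positive vertex, $G$ and $G'$ have the same negative and the same positive connected sets. Indeed, $v$ is never deleted from $\Gamma^-$, and it is the only vertex ever deleted from $\Gamma^+$. By Proposition 21 for $G'$, the number of facets for this signature is the number of proper connected vertex sets of $G'$. This exceeds the corresponding number for $G$, which counts the facets for the negative signature. So Point 2 fails.

In a block graph, two vertices are joined by a unique induced path, and every path between them visits all its vertices. A non-empty set is thus $\varepsilon$-connected when it contains the vertices of sign $\varepsilon$ on the induced paths between its elements. This property is stable under intersection, so Point 1 implies Point 3 by Theorem 18.

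Finally, V. Pilaud [Pil17] proved that the nested fan of a connected graph is realized by deleting inequalities from the classical permutahedron only if every cycle induces a clique. So Point 3 for the negative signature implies Point 1. ∎
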